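\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{oss}[teo]{Remark}

\begin{document}
\title{A Bernstein--Walsh theorem for polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a volume preserving biholomorphic map $F$ from the ball of radius $R$ in $\CC^2$ onto a Runge domain. By Anders\'en--Lempert theory, $F$ is a limit of polynomial automorphisms. We determine the rate of this approximation. On the ball of radius $r<R$, automorphisms of degree at most $d$ achieve the error $(r/R)^{(2-o(1))\log d/\log\log d}$, and the constant $2$ is optimal for generic $F$. As an application, we find the asymptotic degree and number of shears needed to realize all volume preserving $N$-jets in the plane. In every dimension, the number of shears needed for an error $\eps$ is, in the worst case, of the order of $\log(1/\eps)$.
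\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $B_R$ be the open ball of radius $R$ centered at the origin of $\CC^n$, $n\ge2$, and let $\|\cdot\|_r$ be the supremum norm on $\overline{B}_r$. A \emph{shear} is an automorphism
$$
z\mapsto z+f(z)u,\qquad u\in\CC^n\setminus\{0\},
$$
where $f$ is an entire function which is constant in the direction $u$. Answering a question of Rosay--Rudin (\cite{RR}), Anders\'en proved that shears generate a dense subgroup of the group of automorphisms with Jacobian $1$ (\cite{An}). More generally, denote by $\A_R$ the closure, for locally uniform convergence on $B_R$, of the group generated by polynomial shears. Then $\A_R$ consists of the biholomorphic maps with Jacobian $1$ from $B_R$ onto Runge domains (\cite{An}, \cite{AL}, \cite{FR}).

For holomorphic functions, approximation by polynomials comes with a rate. By the theorem of Bernstein--Walsh and Siciak (\cite{Si}), a function holomorphic on $B_R$ is approximated on $B_r$ by polynomials of degree $d$ with an error $(r/R)^{(1-o(1))d}$, and in general not better. We are concerned here with the same question for automorphisms. For $F\in\A_R$ and $0<r<R$, set
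\begin{align*}
E_d(F,r)&=\inf\{\|F-\Theta\|_r:\ \Theta\text{ a polynomial automorphism of degree}\le d\},\\
L_k(F,r)&=\inf\{\|F-\Theta\|_r:\ \Theta\text{ a composition of at most $k$ shears}\}.
\end{align*}
The approximation theorems of Anders\'en--Lempert theory (see the survey \cite{FK}) and their real symplectic counterpart (\cite{Tu}) are qualitative. To our knowledge, the rate at which these two quantities tend to zero has not been determined.

The closest earlier results concern jets. Every volume preserving $N$-jet is the jet of a composition of polynomial shears (Anick \cite{Ani}, Forstneri\v c \cite{Fo}). In the plane, the kick factorizations used in beam dynamics (Irwin \cite{Ir}, Dragt--Abell \cite{DA}) achieve this with about $N$ shears. In the opposite direction, a count of Taylor coefficients shows that not every automorphism is a finite composition of shears (\cite{An}, \cite{AL}).

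We solve the problem in the plane. Put $\lambda(d)=\log d/\log\log d$. Theorem \ref{main} states that, for $n=2$ and every $F\in\A_R$,
$$
\limsup_{d\to\infty}E_d(F,r)^{1/\lambda(d)}\le\Big(\frac rR\Big)^2,
\qquad
\limsup_{k\to\infty}L_k(F,r)^{1/k}\le\Big(\frac rR\Big)^2,
$$
and that both inequalities are equalities for generic $F$, that is, on a dense $G_\delta$ subset of $\A_R$. For $n\ge3$ we prove that $L_k(F,r)$ always decays exponentially, and generically not faster.

Two consequences follow. A generic volume preserving automorphism of $\CC^2$ cannot be approximated with an error $O(d^{-\eps})$, for any $\eps>0$ and on any ball (Corollary \ref{aut}). To realize all volume preserving $N$-jets in the plane, $(\frac12+o(1))N$ shears, and degree $N^{(\frac12+o(1))N}$, are necessary and sufficient (Corollary \ref{jets}).

The upper bound starts from Anders\'en's decomposition of divergence free vector fields into shear fields. In the plane this decomposition needs about $N$ directions in degree $N$, so half of the available coefficients are redundant. The main new point is a way to use them: conjugation by commutators of shears transports the redundant coefficients of low degree to high degree, with only polynomial losses in the estimates. For the lower bound we make the count of coefficients quantitative, in the spirit of Vitushkin (\cite{Vi}) and Maiorov (\cite{Ma}), and combine it with the structure theorem of Jung and Friedland--Milnor.

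For $n\ge3$ we do not obtain the optimal constant for $L_k$, nor a matching lower bound for $E_d$ (see Remark \ref{limits}).

\section{Complements on polynomials}\label{S:1}

We write $\|\cdot\|$ for $\|\cdot\|_1$. If $f$ is holomorphic near $\overline{B}_s$, we denote by $f_j$ its homogeneous component of degree $j$. The following facts are obtained by restriction to complex lines. They hold for vector valued maps, and on the balls of any finite dimensional normed space.
\begin{itemize}
\item One has $\|f_j\|_s\le\|f\|_s$.
\item If $f$ is a polynomial of degree $\le K$ and $t\ge1$, then $\|f\|_{ts}\le t^K\|f\|_s$. In particular $\|f\|_{1+1/K}\le3\|f\|$, and the first partial derivatives of $f$ have norm $\le3K\|f\|$.
\item (Schwarz lemma) If $f=O(|z|^N)$ and $t\le1$, then $\|f\|_{ts}\le t^N\|f\|_s$.
\end{itemize}
The letter $c$ stands for a positive exponent which may change from line to line. We denote by $\PP_j$ the space of homogeneous polynomials of degree $j$ on $\CC^2$, with the norm $\|\cdot\|$.

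\begin{lem}\label{fekete}
For each $M\ge2$ there are systems of unitary linear coordinates $(x_l,y_l)$ on $\CC^2$, $1\le l\le M$, with the following property. For every integer $h\ge1$, every $j<hM$ and every linear form $\mu$ on $\PP_j$,
$$
\|\mu\|\le M^c\max\{|\mu(x_l^{j-a}y_l^a)|:\ 1\le l\le M,\ 0\le a<h,\ a\le j\},
$$
where $c$ depends only on $h$.
\end{lem}

\begin{proof}
We use Fekete points. Choose linear forms $x_1,\dots,x_M$ of norm $1$ maximizing $\prod_{l<m}|x_l\wedge x_m|$, and let $y_l$ be a form of norm $1$ orthogonal to $x_l$. The $x_l$ are pairwise independent. The homogeneous polynomial
$$
P_l(\xi)=\prod_{m\ne l}\frac{\xi\wedge x_m}{x_l\wedge x_m},\qquad \xi\in(\CC^2)^*,
$$
satisfies $P_l(x_l)=1$, and $\|P_l\|=1$ by maximality.

For a homogeneous polynomial $p$ on $(\CC^2)^*$, let $[p]$ be the largest modulus of the coefficient of $t^a$ in $p(x_l+ty_l)$, for $1\le l\le M$ and $a<h$. If $\deg p\le hM$, Cauchy's inequalities on $|t|=1/hM$ give
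\begin{equation}\label{cauchy}
[p]\le M^c\|p\|.
\end{equation}
We claim that, conversely, $\|p\|\le M^c[p]$ if $\deg p<hM$.

Assume first that $\deg p=hM-1$. Let $r_l$ be the homogeneous polynomial of degree $h-1$ such that
$$
r_l(x_l+ty_l)\equiv p(x_l+ty_l)\,P_l(x_l+ty_l)^{-h}\pmod{t^h}.
$$
By \eqref{cauchy} applied to $P_l$, we have $\|r_l\|\le M^c[p]$. The difference $p-\sum_lP_l^hr_l$ is homogeneous of degree $hM-1$ and vanishes to order $h$ on $M$ distinct lines. Hence it is zero, and the claim follows in this case.

If $\deg p<hM-1$, choose a unit vector $\xi_0$ with $|p(\xi_0)|=\|p\|$ and multiply $p$ by the power of $\langle\xi,\xi_0\rangle$ which brings the degree to $hM-1$. This preserves $\|p\|$ and, by \eqref{cauchy}, multiplies $[p]$ by at most $M^c$. The claim is proved.

Now take $p(\xi)=\mu(\xi^j)$. The coefficient of $t^a$ in $p(x_l+ty_l)$ is $\binom ja\mu(x_l^{j-a}y_l^a)$, and $\binom ja\le(hM)^h$ for $a<h$. Moreover, with $d\omega$ the normalized measure on the unit sphere,
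$$
g(z)=(j+1)\int_{|u|=1}g(u)\langle z,u\rangle^j\,d\omega(u),\qquad g\in\PP_j.
$$
Thus $\|\mu\|\le(j+1)\|p\|$, and we conclude by the claim.
\end{proof}

\begin{lem}\label{vandermonde}
Let $1\le h\le Q$ and $K\ge1$ be integers, and let $0<\delta\le1/(2KQ)$. Let $\phi(t)=\sum_a\phi_at^a$ be a polynomial with $|\phi_a|\le AK^a$ for all $a$. Assume that $|\phi(m\delta)|\le\eps$ for $h$ distinct integers $m\in[0,Q]$. Then
$$
|\phi_a|\le C(\delta^{-Q}\eps+K^Q\delta A)\qquad\text{for }a<h,
$$
where $C$ depends only on $Q$.
\end{lem}

\begin{proof}
For each of the given integers,
$$
\Big|\sum_{a<h}\phi_a\delta^am^a\Big|\le\eps+2A(KQ\delta)^h.
$$
Inverting the Vandermonde matrix $(m^a)$ gives $|\phi_a|\delta^a\le C(\eps+AK^h\delta^h)$.
\end{proof}

\begin{lem}\label{dual}
Let $W$ be a finite dimensional normed space and let $(g_i)$ be a finite family in $W$. Assume that $\|\mu\|\le A\max_i|\mu(g_i)|$ for every $\mu\in W^*$. Then there are linear forms $a_i$ on $W$ such that, for all $H\in W$,
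$$
H=\sum_ia_i(H)g_i,\qquad \sum_i|a_i(H)|\le A\dim W\,\|H\|.
$$
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, each unit vector is a combination $\sum a_ig_i$ with $\sum|a_i|\le A$. Apply this to an Auerbach basis of $W$, that is, a basis of unit vectors whose coordinate forms have norm $1$, and extend linearly.
\end{proof}

The last lemma of this section will serve only for the lower bounds.

\begin{lem}\label{gap}
Let $V$ be a complex normed space of dimension $D\ge1$, let $\Delta\ge1$ be an integer and let $0<\theta<1$. Let $Z\subset V$ be covered by the images of at most $2^D$ polynomial maps of degree $\le\Delta$, each in at most $(1-\theta)D$ variables. Put $p=\lceil(5D\Delta)^{1/\theta}\rceil$. Then for every $\eta>0$ there is $w\in V$ with $\|w\|\le\eta$ whose distance to $Z$ is at least $\eta/(4p)$.
\end{lem}

\begin{proof}
The polynomials of degree $\le p$ on $V$ form a space of dimension $\binom{p+D}{D}\ge(p/D)^D$. Vanishing on all the given images imposes at most
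$$
2^D(p\Delta+1)^{(1-\theta)D}\le(4\Delta p^{1-\theta})^D<(p/D)^D
$$
linear conditions. So some nonzero polynomial $P$ of degree $\le p$ vanishes on $Z$.

Let $w$ be a maximum point of $|P|$ on the closed ball of radius $\eta$, and normalize $P(w)=1$. Then $|P|\le(1+1/p)^p\le e$ on the ball of center $w$ and radius $\eta/p$. On this ball the Schwarz lemma gives $|P(v)-1|\le(e+1)p\|v-w\|/\eta$. Hence $P(v)\ne0$ for $\|v-w\|\le\eta/(4p)$.
\end{proof}

\section{The linearized problem in the plane}\label{S:2}

A divergence free vector field on $\CC^2$ is a Hamiltonian field $X_H=(\partial_2H,-\partial_1H)$, and $\id+X_H$ is a shear when $H$ is a function of one linear form. In this section we write every Hamiltonian of degree $\le K$, up to terms of higher degree, as a sum of about $K/2$ functions of one slightly nonlinear coordinate.

Fix an integer $q\ge2$. Let $M$ be a large integer and set
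$$
K=2q^2M,\qquad Q=q(q+2),\qquad \HH=\PP_3\oplus\dots\oplus\PP_K .
$$
For a polynomial $f$, we put $Tf=f_3+\dots+f_K\in\HH$. Let $0<\delta\le K^{-3}$ be a parameter, to be chosen later, and let $\eta=\delta^{Q+1}$.

For $2\le b\le q$, define
\begin{equation}\label{exponents}
s_b=K-bqM+1,\qquad \beta_b=(2q+2-b)q,\qquad \alpha_b=s_b-\beta_b .
\end{equation}
For large $M$ we have $1\le\alpha_b,\beta_b\le K-1$. In the coordinates $(x,y)=(x_l,y_l)$ of Lemma \ref{fekete}, and with $\alpha=\alpha_b$, $\beta=\beta_b$, consider the shears
$$
\sigma(x,y)=(x,y+\eta x^{\alpha+1}),\qquad \tau(x,y)=(x+\eta y^{\beta+1},y),
$$
and set
$$
\Psi_{l,b}=\tau^{-1}\circ\sigma^{-1}\circ\tau\circ\sigma,\qquad
\D_{l,b}=x^\alpha y^\beta\big((\beta+1)x\partial_x-(\alpha+1)y\partial_y\big).
$$
For $b\in\{0,1,q+1\}$ we set $\Psi_{l,b}=\id$.

\begin{lem}\label{commutator}
Let $2\le b\le q$, $i\le K$ and $g\in\PP_i$. Then $g\circ\Psi_{l,b}-g$ has only terms of degree $\ge i+s_b$, and
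$$
\|g\circ\Psi_{l,b}-g-\eta^2\D_{l,b}\,g\|\le6(12K\eta)^3\|g\|.
$$
\end{lem}

\begin{proof}
Let $X=x^{\alpha+1}\partial_y$ and $Y=y^{\beta+1}\partial_x$. These operators raise the degree by $\alpha$ and $\beta$ respectively, and $[X,Y]=\D_{l,b}$. We have
$$
g\circ\Psi_{l,b}=e^{\eta X}e^{\eta Y}e^{-\eta X}e^{-\eta Y}g=g+\eta^2[X,Y]g+O(\eta^3).
$$
In the expansion of this product, the nonempty words in $X$ alone cancel, and so do those in $Y$ alone. Every other nonempty word raises the degree by at least $\alpha+\beta=s_b$.

For the estimate, regard $\eta$ as a complex variable with $|\eta|\le1/(12K)$. Each of the four shears moves the points of $\overline{B}_{1+1/K}$ by at most $3|\eta|$. Hence $\Psi_{l,b}(\overline{B}_1)\subset\overline{B}_{1+1/K}$ and $\|g\circ\Psi_{l,b}\|\le3\|g\|$. Cauchy's inequalities in $\eta$ give the result, since our value of $\eta$ is at most $1/(24K)$.
\end{proof}

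For $1\le l\le M$, $0\le m<Q$ and $3\le j\le K$, we set
\begin{equation}\label{generators}
\ell_{l,m}=x_l+m\delta y_l,\qquad g_{l,m,j}=\ell_{l,m}^{\,j}\circ\Psi_{l,\lfloor m/q\rfloor}.
\end{equation}
Thus, for each $l$, the $Q$ forms $\ell_{l,m}$ are divided into $q+2$ blocks of $q$ forms, and the forms of one block share the same $\Psi_{l,b}$. Note that $\|\ell_{l,m}^{\,j}\|\le2$ for large $M$.

\begin{prop}\label{linear}
For all large $M$ one can choose $\delta\le K^{-3}$ and linear forms $a_{l,m,j}$ on $\HH$ such that, for all $H\in\HH$,
$$
H=\sum_{l,m,j}a_{l,m,j}(H)\,Tg_{l,m,j},\qquad \sum_{l,m,j}|a_{l,m,j}(H)|\le M^c\|H\|,
$$
where $c$ depends only on $q$.
\end{prop}

\begin{proof}
We write $A\lesssim B$ if $A\le M^cB$ for all large $M$, where $c$ and the lower bound on $M$ depend only on $q$. In particular they do not depend on $\delta$.

Let $\mu$ be a linear form on $\HH$, extended to all polynomials by $\mu(f)=\mu(Tf)$. Let $\nu_j$ be its norm on $\PP_j$, and set
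$$
\nu=\max_j\nu_j,\qquad \eps=\max_{l,m,j}|\mu(g_{l,m,j})|.
$$
Then $|\mu(f)|\le K\nu\|f\|$ for every polynomial $f$. By Lemma \ref{dual}, it suffices to prove that $\nu\lesssim\eps$ for some $\delta$ independent of $\mu$.

Fix $3\le j\le K$ and let $k=\lfloor j/(qM)\rfloor$, so that $0\le k\le2q$. Since $j<(k+1)qM$, Lemma \ref{fekete} gives
\begin{equation}\label{moments}
\nu_j\lesssim\max\{|\mu(x_l^{j-a}y_l^a)|:\ 1\le l\le M,\ a<(k+1)q,\ a\le j\}.
\end{equation}
We bound the right hand side in two steps.

1) Let $h=\min((k+1)q,Q)$, let $m<h$ and let $b=\lfloor m/q\rfloor$. Then $b\le k$. Hence either $\Psi_{l,b}=\id$, or $j+s_b\ge bqM+s_b>K$. In both cases $\mu(g_{l,m,j})=\mu(\ell_{l,m}^{\,j})$, by Lemma \ref{commutator}. We apply Lemma \ref{vandermonde}, with $A=\nu_j$, to
$$
\phi(t)=\mu\big((x_l+ty_l)^j\big)=\sum_a\binom ja\mu(x_l^{j-a}y_l^a)\,t^a
$$
and obtain
\begin{equation}\label{low rows}
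|\mu(x_l^{j-a}y_l^a)|\lesssim\delta^{-Q}\eps+\delta\nu_j\qquad\text{for }a<h,\ a\le j.
\end{equation}
If $j<QM$, then $h=(k+1)q$, and \eqref{moments} gives $\nu_j\lesssim\delta^{-Q}\eps+\delta\nu_j$. From now on we assume that $\delta$ is smaller than a fixed negative power of $M$, so that the last term is absorbed. Thus
\begin{equation}\label{low degrees}
\nu_i\lesssim\delta^{-Q}\eps\qquad\text{for }3\le i<QM.
\end{equation}

2) Assume that $j\ge QM$, that is, $k\ge q+2$. The exponents of $y_l$ in \eqref{moments} which are not covered by \eqref{low rows} have the form $k'q+a$, with $q+2\le k'\le k$ and $0\le a<q$. Fix such a $k'$, and set
$$
b=2q+2-k',\qquad i=j-s_b,\qquad \alpha=\alpha_b,\qquad\beta=\beta_b.
$$
Then $2\le b\le q$ and $\beta=k'q$. From $k'qM\le j\le K$ and \eqref{exponents} we get
$$
2qM-1\le i<bqM<QM.
$$
For the $q$ integers $m$ with $\lfloor m/q\rfloor=b$, Lemma \ref{commutator} and \eqref{low degrees} give
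$$
|\mu(\D_{l,b}\,\ell_{l,m}^{\,i})|\lesssim\eta^{-2}(\eps+\nu_i)+\eta\nu\lesssim\eta^{-2}\delta^{-Q}\eps+\eta\nu .
$$
The left hand side is $|\phi(m\delta)|$, where now
$$
\phi(t)=\mu\big(\D_{l,b}(x_l+ty_l)^i\big)=\sum_{a=0}^i\binom ia\kappa_a\,\mu(x_l^{j-\beta-a}y_l^{\beta+a})\,t^a
$$
and $\kappa_a=(\beta+1)(i-a)-(\alpha+1)a$. We have $|\kappa_a|\le K^2$. If $a<q$, then $\kappa_a$ is a positive integer, because $i-a\ge qM$ and $\alpha+1\le s_b\le\beta M$. Lemma \ref{vandermonde}, with $h=q$ and $A=K^2\nu$, therefore gives for $a<q$
\begin{equation}\label{high rows}
|\mu(x_l^{j-\beta-a}y_l^{\beta+a})|\lesssim\delta^{-2Q}\eta^{-2}\eps+\delta^{-Q}\eta\nu+\delta\nu\lesssim\delta^{-4Q-2}\eps+\delta\nu .
\end{equation}

Putting \eqref{low rows} and \eqref{high rows} into \eqref{moments}, we find $\nu\lesssim\delta^{-4Q-2}\eps+\delta\nu$. We finally take $\delta=M^{-c_0}$, with $c_0$ large and depending only on $q$. The last term is absorbed, and $\nu\lesssim\eps$.
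\end{proof}

\section{Construction of automorphisms with a given jet}\label{S:3}

We return to an arbitrary $n\ge2$, and set
$$
\gamma_2=\tfrac12,\qquad \gamma_n=n-1\quad\text{for }n\ge3 .
$$
Throughout this section we fix $\gamma>\gamma_n$. The exponents below depend only on $n$ and $\gamma$. A germ $G$ at the origin is called \emph{normalized} if it has Jacobian $1$ and $G(z)=z+O(|z|^2)$.

Let $V_N$ be the space of divergence free polynomial vector fields whose terms have degree between $2$ and $N$, with the norm $\|\cdot\|$. Let $\ee_1,\dots,\ee_n$ be the standard basis. For a holomorphic germ $G$ with values in $\CC^n$, define
$$
J_NG=w-\Big(\int_0^{z_n}\dv w\,dz_n\Big)\ee_n\in V_N,\qquad\text{where } w=G_2+\dots+G_N .
$$
The map $J_N$ is linear, respects homogeneous components and is the identity on $V_N$. For $0<r\le1$,
\begin{equation}\label{JN}
\|J_NG\|\le N^cr^{-N}\|G\|_r .
\end{equation}

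\begin{lem}\label{same jet}
If $G,G'$ are normalized and $J_NG=J_NG'$, then $G-G'=O(|z|^{N+1})$.
\end{lem}

\begin{proof}
Otherwise, let $j\in[2,N]$ be the least degree with $G_j\ne G'_j$. The component of degree $j-1$ of $\det DG-\det DG'$ is $\dv(G_j-G_j')$, so $G_j-G'_j\in V_N$. It is then the component of degree $j$ of $J_N(G-G')$, a contradiction.
\end{proof}

\begin{lem}\label{family}
There is $c_1>0$ such that, for all large $N$, there is a family of normalized automorphisms $\Phi_v$, $v\in V_N$, depending polynomially on $v$, with the following properties.
\begin{enumerate}
\item Each $\Phi_v$ is a composition of at most $\gamma N$ polynomial shears of degree $\le2N$.
\item $\Phi_0=\id$, and $J_N\Phi_v=v+O(\|v\|^2)$ as $v\to0$.
\item If $\|v\|\le N^{-c_1}$, then $\|\Phi_v^{\pm1}-\id\|_{1+1/N}\le1/N$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $n=2$. Choose $q$ with $\frac12(1+10/q)<\gamma$, and apply Proposition \ref{linear} with $M=\lceil(N+1)/(2q^2)\rceil$. Then $N+1\le K\le N+1+2q^2$. Write $v=X_H$ with $H\in\HH$, so that $\|H\|\le\|v\|$, and set
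$$
H_{l,m}=\sum_ja_{l,m,j}(H)\,\ell_{l,m}^{\,j},\qquad S_{l,m}=\id+X_{H_{l,m}}.
$$
The $S_{l,m}$ are shears, and $\|S_{l,m}-\id\|\le N^c\|v\|$. Let $\Phi_v$ be the composition, in a fixed order, of the maps
$$
\Psi_{l,b}^{-1}\circ S_{l,bq}\circ S_{l,bq+1}\circ\dots\circ S_{l,bq+q-1}\circ\Psi_{l,b},
\qquad 1\le l\le M,\quad 0\le b\le q+1 .
$$
The number of shears is at most $M(Q+8q)=\frac K2(1+10/q)$, and their degrees are at most $K$. This proves (1). Clearly $\Phi_0=\id$.

Since $\Psi_{l,b}$ has Jacobian $1$, it pulls back $X_f$ to $X_{f\circ\Psi_{l,b}}$. Hence the part of $\Phi_v$ which is linear in $v$ is the Hamiltonian field of $\sum a_{l,m,j}(H)g_{l,m,j}$. This function is $H+O(|z|^{N+2})$, which proves (2).

2) Let $n\ge3$. For $i<n$ put $H_i=\int_0^{z_n}v_i\,dz_n$, where $v_i$ is the $i$-th coordinate of $v$. Then modify $H_1$ by subtracting $\int_0^{z_1}v_n(t,z_2,\dots,z_{n-1},0)\,dt$. As $\dv v=0$, we obtain
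$$
v=\sum_{i<n}(\partial_nH_i\,\ee_i-\partial_iH_i\,\ee_n),\qquad\|H_i\|\le2\|v\|.
$$
By Lemma \ref{fekete}, with $h=1$ and $M=N+2$, and Lemma \ref{dual}, each $p\in\PP_j$ with $j\le N+1$ can be written $\sum_la_{l,j}(p)x_l^j$, where the $a_{l,j}$ are linear forms of norm $\le N^c$.

Apply this to the homogeneous components of $H_i$ in $\zeta=(z_i,z_n)$, regarding the other variables $z'$ as parameters. We get $H_i=\sum_lH_{i,l}$, where $H_{i,l}$ is a polynomial in $x_l(\zeta)$ and $z'$. It is linear in $v$ and its terms have degree between $3$ and $N+1$. The slices $z'=\mathrm{const}$ of the unit ball are balls centered at $\zeta=0$, so homogeneity gives $\|H_{i,l}\|\le N^c\|v\|$. The $(n-1)(N+2)$ maps
$$
\id+\partial_nH_{i,l}\,\ee_i-\partial_iH_{i,l}\,\ee_n
$$
are shears. Their composition $\Phi_v$ satisfies (1) and (2).

3) In both cases, if $c_1$ is large and $\|v\|\le N^{-c_1}$, each shear $S$ occurring in $\Phi_v^{\pm1}$ satisfies $\|S-\id\|\le N^{-3}$. For the factors of $\Psi_{l,b}^{\pm1}$ this holds because $\eta\le K^{-3}$. Since $\deg S\le2N$, we get $\|S-\id\|_{1+2/N}\le e^4N^{-3}$. A point of $\overline{B}_{1+1/N}$ therefore stays in $\overline{B}_{1+2/N}$ under the successive shears, and moves in total by at most $\gamma e^4N^{-2}\le1/N$.
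\end{proof}

\begin{lem}\label{onto}
There is $c_2>0$ such that, for all large $N$, every $w\in V_N$ with $\|w\|\le N^{-c_2}$ equals $J_N\Phi_v$ for some $v$ with $\|v\|\le N^{-c_1}$.
\end{lem}

\begin{proof}
The map $\psi(v)=J_N\Phi_v-v$ vanishes to second order at $0$. By \eqref{JN} and Lemma \ref{family}, it is bounded by $N^c$ for $\|v\|\le N^{-c_1}$. The Schwarz lemma gives $\|\psi(v)\|\le N^{c+2c_1}\|v\|^2$ on this ball. If $c_2$ is large, $v\mapsto w-\psi(v)$ maps the closed ball of radius $2\|w\|$ to itself. Brouwer's theorem provides a fixed point.
\end{proof}

\begin{cor}\label{step}
There is $c_3>0$ such that the following holds for all large $N$ and all $s>0$. Let $G$ be normalized and holomorphic near $\overline{B}_s$, with $\|G-\id\|_s\le sN^{-c_3}$. Then there is a normalized composition $\Phi$ of at most $\gamma N$ polynomial shears of degree $\le2N$ such that
$$
\Phi^{-1}\circ G-\id=O(|z|^{N+1}),\qquad \|\Phi^{-1}\circ G-\id\|_s\le2s/N .
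$$
\end{cor}

\begin{proof}
Conjugating by a dilation, we may take $s=1$. If $c_3\ge1$ is large, then $\|J_NG\|=\|J_N(G-\id)\|\le N^{-c_2}$. Lemma \ref{onto} gives $\Phi=\Phi_v$ with $J_N\Phi=J_NG$. The two assertions follow from Lemma \ref{same jet} and from Lemma \ref{family} (3).
\end{proof}

We now remove the assumption that the map be close to the identity. This costs only $O(\log^4N)$ additional shears.

\begin{prop}\label{upper}
Let $F\in\A_R$, $0<\rho<R$ and $\gamma'>\gamma_n$. There is $C>0$ such that, for all large $N$, some composition $\Theta$ of at most $\gamma'N$ polynomial shears of degree $\le2N$ satisfies
$$
\|F-\Theta\|_r\le C(r/\rho)^{N+1}\qquad\text{for }0<r\le\rho .
$$
\end{prop}

\begin{proof}
Take $\gamma_n<\gamma<\gamma'$ and $\rho<\rho'<R$. Put $t_j=\rho'(1+1/j)$, so that $t_{j+1}/t_j=1-(j+1)^{-2}$. Choose $j_0$ such that $t_{j_0}<R$ and such that, for $j\ge j_0$, Corollary \ref{step} applies with $N=(j+1)^3$ and $e^{-j}\le(j+1)^{-3c_3}$.

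1) We construct, for $j\ge j_0$, compositions $\Theta_j$ of polynomial shears such that $G^{(j)}=\Theta_j^{-1}\circ F$ is normalized and
\begin{equation}\label{induction}
\|G^{(j)}-\id\|_{t_j}\le t_je^{-j}.
\end{equation}
By definition, $F$ is a locally uniform limit of compositions $\Xi_m$ of polynomial shears. Since $F$ has Jacobian $1$, Rouch\'e's theorem shows that $\Xi_m^{-1}\circ F\to\id$ locally uniformly on $B_R$. The affine part of $\Xi_m^{-1}\circ F$ at the origin also tends to the identity. It has determinant $1$, so it is a composition of translations and transvections, which are shears. Composing $\Xi_m$ with this affine part, for large $m$, gives $\Theta_{j_0}$.

Given $\Theta_j$, apply Corollary \ref{step} to $G^{(j)}$ with $s=t_j$ and $N=(j+1)^3$, and set $\Theta_{j+1}=\Theta_j\circ\Phi$. By the Schwarz lemma,
$$
\|G^{(j+1)}-\id\|_{t_{j+1}}\le t_j\,(t_{j+1}/t_j)^{(j+1)^3+1}\le t_{j+1}e^{-(j+1)} .
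$$
Thus \eqref{induction} holds for all $j\ge j_0$, and $\Theta_j$ is a composition of $O(j^4)$ shears of degree $O(j^3)$.

2) Let now $N$ be large and $j=\lceil c_3\log N\rceil$. By \eqref{induction}, Corollary \ref{step} applies to $G^{(j)}$ with $s=t_j$ and this value of $N$. With the resulting $\Phi$, set $\Theta=\Theta_j\circ\Phi$ and $G=\Theta^{-1}\circ F$. Then $\Theta$ consists of $\gamma N+O(\log^4N)\le\gamma'N$ shears of degree $\le2N$, and
$$
F-\Theta=\Theta\circ G-\Theta=O(|z|^{N+1}).
$$
Moreover $\|G-\id\|_{\rho'}\le2t_j/N\le\rho'-\rho$ for large $N$. By Brouwer's theorem, $G(\overline{B}_{\rho'})\supset\overline{B}_\rho$, whence $\|\Theta\|_\rho\le\|F\|_{\rho'}$. The Schwarz lemma gives the result with $C=2\|F\|_{\rho'}$.
\end{proof}

\section{The errors $E_d$ and $L_k$}\label{S:4}

For the lower bound in the plane we use the following theorem of Jung and Friedland--Milnor (\cite{Ju}, \cite[\S2]{FM}). Every polynomial automorphism of $\CC^2$ of degree $d$ can be written
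\begin{equation}\label{jung}
A_k\circ S_k\circ A_{k-1}\circ\dots\circ S_1\circ A_0,\qquad S_i(x,y)=(x,y+p_i(x)),
\end{equation}
where $k\ge0$, the $A_i$ are affine, $d_i=\deg p_i\ge2$ and $d_1\cdots d_k=d$.

For $0<\theta<1$, let $\F_N(\theta)$ denote either of the following families:
\begin{itemize}
\item[(a)] the compositions of at most $(1-\theta)\frac{n-1}{n}N$ shears of $\CC^n$, polynomial or not;
\item[(b)] when $n=2$, the polynomial automorphisms of degree at most $N^{(1-\theta)N/2}$.
\end{itemize}

\begin{lem}\label{lower}
There is $c=c(n,\theta)$ such that, for all large $N$ and all $s>0$, some composition $\Phi$ of polynomial shears satisfies $\|\Phi^{\pm1}-\id\|_s\le s/N$ and
$$
\|\Phi-\Theta\|_r\ge sN^{-c}(r/s)^N\qquad\text{for all }\Theta\in\F_N(\theta),\ 0<r\le s .
$$
\end{lem}

\begin{proof}
Both families are invariant under conjugation by dilations, so we may take $s=1$. The divergence maps the homogeneous fields of degree $j$ onto the homogeneous polynomials of degree $j-1$. Hence
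$$
D:=\dim V_N\sim(n-1)N^n/n!\qquad(N\to\infty).
$$
We claim that, for large $N$, the set $Z=J_N(\F_N(\theta))$ satisfies the hypothesis of Lemma \ref{gap}, with $\theta/2$ in place of $\theta$ and $\Delta=N^5$.

In a composition, replace each factor $S$ by $z\mapsto S(z+z_0)-S(z_0)$, where $z_0$ is the image of the origin under the preceding factors. This changes the composition only by a constant, which $J_N$ ignores. It also preserves the form and the degree of each factor. So we may assume that all factors fix the origin. The Taylor coefficients of order $j$ of a composition of $k$ such maps are then polynomials of degree $\le kj$ in the coefficients of order $\le j$ of the factors, by induction on $k$.

(a) Each factor has the form $z+f(\Lambda z)u$, with $\Lambda:\CC^n\to\CC^{n-1}$ linear and $f(0)=0$. Its $N$-jet is a polynomial of degree $\le N+2$ in $u$, $\Lambda$ and the $N$-jet of $f$. Hence $Z$ lies in the image of one polynomial map of degree $\le N^5$, whose number of variables is at most
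$$
(1-\theta)\frac{n-1}{n}N\left(\binom{N+n-1}{n-1}+n^2\right)\sim(1-\theta)D .
$$

(b) Use \eqref{jung} and put $m_i=\min(d_i,N)$. For a given sequence $(m_i)$, the $N$-jet is a polynomial of degree $\le(2k+1)N$ in $4+\sum_i(m_i+4)$ variables. Here $k\le\log_2d\le N^2$, so the degree is at most $N^5$. For large $N$ we have
$$
t+4\le\frac{N+4}{\log N}\log t\qquad(2\le t\le N),
$$
since this holds at both ends and the logarithm is concave. The number of variables is therefore at most
$$
4+\frac{N+4}{\log N}\log d\le4+(1-\theta)\frac{N(N+4)}2\sim(1-\theta)D .
$$
In particular $\sum m_i\le D$, so there are at most $2^D$ sequences $(m_i)$. This proves the claim.

By Lemma \ref{gap}, there is $w\in V_N$ with $\|w\|\le N^{-c_2}$ whose distance to $Z$ is at least $N^{-c}$. By Lemmas \ref{onto} and \ref{family}, we have $w=J_N\Phi$ with $\|\Phi^{\pm1}-\id\|\le1/N$. It remains to apply \eqref{JN} to $\Phi-\Theta$.
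\end{proof}

We are now in a position to prove the main result. The space $\A_R$ is closed in the Fr\'echet space of holomorphic maps $B_R\to\CC^n$, so it is a Baire space.

\begin{teo}\label{main}
Let $n\ge2$ and $0<R<\infty$.
\begin{enumerate}
\item For every $F\in\A_R$ and $0<r<R$,
$$
\limsup_{d\to\infty}E_d(F,r)^{1/\lambda(d)}\le\Big(\frac rR\Big)^{1/\gamma_n},\qquad
\limsup_{k\to\infty}L_k(F,r)^{1/k}\le\Big(\frac rR\Big)^{1/\gamma_n}.
$$
\item For generic $F\in\A_R$ and all $0<r<R$,
$$
\limsup_{k\to\infty}L_k(F,r)^{1/k}\ge\Big(\frac rR\Big)^{n/(n-1)}.
$$
\item If $n=2$, then for generic $F\in\A_R$ and all $0<r<R$,
$$
\limsup_{d\to\infty}E_d(F,r)^{1/\lambda(d)}=\limsup_{k\to\infty}L_k(F,r)^{1/k}=\Big(\frac rR\Big)^2 .
$$
\end{enumerate}
\end{teo}

\begin{proof}
(1) Let $r<\rho<R$ and $\gamma'>\gamma_n$. The map $\Theta$ of Proposition \ref{upper} has at most $\gamma'N$ factors and degree at most $(2N)^{\gamma'N}$. Given $k$, take $N=\lfloor k/\gamma'\rfloor$. Given $d$, take the largest $N$ with $(2N)^{\gamma'N}\le d$, so that $N\sim\lambda(d)/\gamma'$. Both upper limits are thus at most $(r/\rho)^{1/\gamma'}$. Now let $\rho\to R$ and $\gamma'\to\gamma_n$.

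(2) and (3). Fix $r$, $\theta$, $N_0$ and one of the families (a), (b). Let $U$ be the set of all $F\in\A_R$ such that, for some $N\ge N_0$,
\begin{equation}\label{far}
\inf_{\Theta\in\F_N(\theta)}\|F-\Theta\|_r>e^{-\sqrt N}(r/R)^N .
\end{equation}
This set is open. To see that it is dense, let $\Xi$ be a composition of polynomial shears, and let $\Phi_N$ be given by Lemma \ref{lower} for $\theta/2$ and $s=R$. Then $\Xi\circ\Phi_N\to\Xi$ in $\A_R$.

For large $N$, if $\Theta\in\F_N(\theta)$ then $\Xi^{-1}\circ\Theta\in\F_N(\theta/2)$. Moreover $\Xi^{-1}$ is Lipschitz on bounded sets. So there is $C$, independent of $N$, such that every $\Theta\in\F_N(\theta)$ with $\|\Xi\circ\Phi_N-\Theta\|_r\le1$ satisfies
$$
C\|\Xi\circ\Phi_N-\Theta\|_r\ge\|\Phi_N-\Xi^{-1}\circ\Theta\|_r\ge RN^{-c}(r/R)^N .
$$
Hence $\Xi\circ\Phi_N\in U$ for large $N$, and $U$ is dense.

By Baire's theorem, a generic $F$ satisfies \eqref{far} for infinitely many $N$, for all rational $r$ and $\theta$. In case (a), this bounds $L_k(F,r)$ from below with $k\sim(1-\theta)\frac{n-1}nN$. In case (b), it bounds $E_d(F,r)$ from below with $d=\lfloor N^{(1-\theta)N/2}\rfloor$, for which $\lambda(d)\sim(1-\theta)N/2$.

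Letting $\theta\to0$, we obtain the required lower bounds for rational $r$. They extend to all $r$, because $E_d$ and $L_k$ are nondecreasing in $r$. The opposite inequalities in (3) are given by (1), since $\gamma_2=1/2$.
\end{proof}

The group of holomorphic automorphisms of $\CC^2$ with Jacobian $1$ is completely metrizable for the locally uniform convergence of the maps and of their inverses. Even in this group, no power of the degree bounds the error.

\begin{cor}\label{aut}
For a generic holomorphic automorphism $F$ of $\CC^2$ with Jacobian $1$, one has
$$
\limsup_{d\to\infty}d^{\,\eps}E_d(F,r)=\infty\qquad\text{for all }\eps>0,\ r>0 .
$$
\end{cor}

\begin{proof}
Compositions of polynomial shears are dense in this group (\cite{An}). Repeat the preceding Baire argument with the family (b) and $\theta=1/2$, replacing $R$ by $\log N$ in \eqref{far} and in the choice of $\Phi_N$. Then $\Phi_N^{\pm1}\to\id$ locally uniformly on $\CC^2$, so the proof of density is unchanged.

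For generic $F$ and rational $r$, we obtain $E_d(F,r)\ge e^{-\sqrt N}(r/\log N)^N$ for infinitely many $N$, where $d=\lfloor N^{N/4}\rfloor$. The right hand side is $d^{-o(1)}$. We conclude by monotonicity in $r$.
\end{proof}

\begin{cor}\label{jets}
Consider the $N$-jets at the origin of holomorphic germs $(\CC^2,0)\to\CC^2$ with Jacobian $1$. Let $k(N)$ (resp.\ $d(N)$) be the least integer such that each of them is the jet of a composition of at most $k(N)$ shears (resp.\ of a polynomial automorphism of degree at most $d(N)$). Then
$$
k(N)\sim\tfrac12N,\qquad \log d(N)\sim\tfrac12N\log N\qquad(N\to\infty).
$$
\end{cor}

\begin{proof}
An affine map with determinant $1$ is a composition of a bounded number of shears of degree $1$. So it suffices to treat normalized germs $G$. Since $\|G-\id\|_s=O(s^2)$, Corollary \ref{step} applies for small $s$. This gives the upper bounds, as $\gamma>1/2$ is arbitrary.

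For the lower bounds, the proof of Lemma \ref{lower} provides, for each $\theta$ and all large $N$, a normalized $\Phi$ with $J_N\Phi\notin J_N(\F_N(\theta))$.
\end{proof}

\begin{oss}\label{limits}
Two questions remain open for $n\ge3$. The first is the exact exponent for $L_k$, which Theorem \ref{main} places between $1/(n-1)$ and $n/(n-1)$. Proposition \ref{linear} mixes different degrees, so it cannot be applied on the slices of a ball as was done in Lemma \ref{family}. We expect the exponent $n/(n-1)$ to be the true one. The second is whether $\lambda(d)$ is still the correct scale for $E_d$. Our lower bound rests on the decomposition \eqref{jung}, which is special to the plane.
\end{oss}

\end{document}
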